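\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
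\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Moment Bounds for Sums of Two Prime Squares]{A Short Proof of the Moment Bounds for Sums of Two Prime Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sabuncu's bounds for the factorial moments of the number of representations as a sum of two prime squares, with the upper bound in the sharp form due to Gou. We factor $k$ representations of one integer into $2^{k-1}$ Gaussian integers and sieve the largest factor. This gives the upper bound for all $k\geq 2$ from a standard sieve and Mertens' theorem. The conditional lower bound comes from the pigeonhole principle. In addition, we extend Gou's unconditional lower bound from $k\geq 4$ to $k\geq 3$.
\end{abstract}

\maketitle

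\section{Introduction}

Write $\CP$ for the set of primes, and consider the representation functions
\begin{align*}
r_0(n)&:=\#\{(a,b)\in\Z^2 : a^2+b^2=n,\ a\geq 0,\ b>0\},\\
r_2(n)&:=\#\{(p,q)\in\CP^2 : p^2+q^2=n\}.
\end{align*}
The first is multiplicative, and its $k$-th moment up to $x$ has order $x(\log x)^{2^{k-1}-1}$. For the second, the Prime Number Theorem gives
\begin{equation}\label{first_moment}
\sum_{n\leq x}r_2(n)=\frac{\pi x}{\log^2x}+O\bigg(\frac{x}{\log^3x}\bigg),
\end{equation}
while the higher moments depend on the prime solutions of $p_1^2+q_1^2=\cdots=p_k^2+q_k^2$. To leave out the diagonal solutions, put
$$R_2(n):=\#\{(p,q)\in\CP^2: p<q,\ p^2+q^2=n\},\qquad \CS_k:=k!\sum_{n\leq x}\binom{R_2(n)}{k}.$$
We have $r_2(n)=2R_2(n)$ unless $n=2p^2$, and then $r_2(n)\leq 3$. Hence, in terms of Stirling numbers of the second kind,
\begin{equation}\label{stirling}
\sum_{n\leq x}r_2^k(n)=2^k\sum_{\ell=1}^k\genfrac{\{}{\}}{0pt}{}{k}{\ell}\CS_\ell+O_k(\sqrt x).
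\end{equation}

Erd\H{o}s \cite{Erdos} showed that $\CS_2\ll x(\log\log x)^5/\log^3x$, and Rieger \cite{Rieger} removed the double logarithm. Blomer and Br\"udern \cite{BB} obtained $\CS_3\ll x(\log\log x)^6/\log^3x$. General $k$ was first treated by Sabuncu \cite[Theorem 1.2]{Sabuncu}, who proved
$$\CS_k\ll_k x(\log x)^{2^{k-1}-2k-1}\cdot\begin{cases}(\log\log x)^2,&k=2,3,\\ \log\log\log x,&k=4,\\ 1,&k\geq5.\end{cases}$$
He also obtained $\CS_k\gg_k x(\log x)^{2^{k-1}-2k-1}$ for $k\geq2$, assuming a conjectural extension of the Green-Tao theorem \cite{GT}. Recently, Gou \cite{Gou} removed the extra factors from the upper bound, and made the lower bound unconditional for $k\geq4$.

In this paper, we give a short proof of the following result.

\begin{theorem}\label{main}
Fix an integer $k\geq2$. For all sufficiently large $x$, the following hold.
\begin{enumerate}
\item[(a)] We have $\CS_k\ll_k x(\log x)^{2^{k-1}-2k-1}$.
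\item[(b)] Under Conjecture \ref{conj}, we have $\CS_k\gg_k x(\log x)^{2^{k-1}-2k-1}$.
\item[(c)] For $k\geq3$, the bound in {\rm(b)} holds unconditionally.
\end{enumerate}
\end{theorem}

Parts (a) and (b) contain the whole of Sabuncu's theorem. Part (c) is a supplement, whose case $k=3$ appears to be new. The lower bound for $\CS_2$ stays conditional, as in \cite{Sabuncu}.

For $k=1,2,3,\dots$ the exponents are $-2,-3,-3,-1,5,19,\dots$, so \eqref{first_moment} and \eqref{stirling} recover Gou's results on $r_2$.

\begin{corollary}
For large $x$, we have
$$\sum_{n\leq x}r_2^3(n)=\frac{4\pi x}{\log^2x}+O\bigg(\frac{x}{\log^3x}\bigg),\qquad \sum_{n\leq x}r_2^k(n)\asymp_k x(\log x)^{2^{k-1}-2k-1}\quad\text{for }k\geq4.$$
\end{corollary}

\begin{remark}
The upper bounds in \cite{Sabuncu} and \cite{Gou} sieve a Gaussian prime above the largest prime factor of $n$. That factor can be small, so three ranges are treated separately, the middle one by an $e$-adic decomposition. The singular series is averaged by repeated condition separation and Henriot's theorem on multiplicative functions at polynomial values. To reach the sharp bound, Gou adds the friable Selberg-Delange estimate of Tenenbaum and Wu.

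We sieve a factor that need not be prime, and so can always be taken as large as a power of $n$. This leaves one range. The other factors are free variables, and the singular series can be averaged over them by counting zeros of a polynomial modulo one prime. None of the decompositions or theorems in the previous paragraph is needed. For (b), a pigeonhole argument replaces the recursive selection of admissible tuples in \cite{Sabuncu}.

Several ingredients have earlier sources. Working with several variables in $\Z[i]$ is the approach of Blomer and Br\"udern \cite{BB} for $k=3$. Lemma \ref{factor} is the Gaussian form of the familiar parametrization of $a_1b_1=\cdots=a_kb_k$; its case $k=2$ is classical and is also used in \cite[Section 7]{Sabuncu}. Inequality \eqref{one_prime} is a variant of a bound of Radomskii \cite[Theorem 1.1]{Radomskii}. The way solutions are produced from the conjecture in (b) is Sabuncu's, and the mixed moment method in (c) is Gou's.
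\end{remark}

It remains to state the conjecture. Let $\ba=(\alpha_1,\dots,\alpha_k)$ be a tuple of distinct Gaussian integers $\alpha_j=m_j+in_j$ of a common norm $N$. For $w=r+is$, put
$$G(r,s):=|w|^2\prod_{j=1}^k\Re(\alpha_jw)\Im(\alpha_jw)=(r^2+s^2)\prod_{j=1}^k(m_jr-n_js)(n_jr+m_js).$$

\begin{definition}
The tuple $\ba$ is \emph{admissible} if for every prime $p$ there is an integer $t$ with $p\nmid G(t,1)$. With $\nu_p$ the number of zeros of $G$ in $\F_p^2$, its \emph{singular series} and its \emph{cone} are
\begin{gather*}
\mathfrak S(\ba):=\prod_p\bigg(1-\frac{\nu_p}{p^2}\bigg)\bigg(1-\frac1p\bigg)^{-2k-1},\\
\CC(\ba):=\{w\in\mathbb C:\ \Re w>0,\ \Im w>0,\ 0<\Re(\alpha_jw)<\Im(\alpha_jw)\text{ for all }j\}.
\end{gather*}
We let $f_k(X,\ba)$ count the Gaussian integers $w\in\CC(\ba)$ with $|w|^2\leq X$ for which $|w|^2$ and all of the $\Re(\alpha_jw)$, $\Im(\alpha_jw)$ are prime.
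\end{definition}

\begin{conjecture}[Sabuncu]\label{conj}
Let $x$ be large. Suppose that $\ba$ is admissible, that $N\in[x^{1/3},x^{3/8}]$ is squarefree, and that $\CC(\ba)$ has angle at least $\pi/8$. Then, for $X=x/N$,
$$f_k(X,\ba)\gg_k\mathfrak S(\ba)\frac{X}{(\log X)^{2k+1}}.$$
\end{conjecture}

\begin{remark}
This is a special case of \cite[Conjecture 1.5]{Sabuncu}. The values of $N$ and $X$ are those for which it is applied in \cite[Section 9]{Sabuncu}. We have added the condition on the angle, which only weakens the assumption. Some condition of this kind is necessary, since the cone is empty when $\alpha_2=-\alpha_1$.
\end{remark}

Section \ref{sec_heuristic} explains the exponent, and Section \ref{sec_prelim} collects the tools. In Section \ref{sec_count} we parametrize the solutions and apply the sieve. Parts (a), (b) and (c) of Theorem \ref{main} are then proved in Sections \ref{sec_upper}, \ref{sec_lower} and \ref{sec_uncond}.

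\section{Heuristics for the Exponent}\label{sec_heuristic}

This section is motivation only. Up to units, three Gaussian integers of equal norm have the shape
$$z_1=w\,v_1v_2v_3,\qquad z_2=w\,\overline{v_1}\,v_2\,\overline{v_3},\qquad z_3=w\,v_1\,\overline{v_2}\,\overline{v_3}.$$
For $k$ integers there are $2^{k-1}$ factors, one for each pattern of conjugations. Conjugating some of the $z_j$ permutes the patterns, so we may take $w$ to be the largest factor. Fix the others, and let $N$ be the norm of their product. There are about $x/N$ choices of $w$, and each of the $2k$ primality conditions should cost a factor $\log x$. Summing $1/N$ then returns a factor $\log x$ for each of the other $2^{k-1}-1$ variables. This predicts the exponent $2^{k-1}-1-2k$, and the proof of (a) follows the same steps.

\section{Preliminary Results and Notation}\label{sec_prelim}

From now on $k\geq2$ is fixed, implied constants may depend on $k$, and $x$ is large. We write
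$$K:=2^{k-1},\qquad L:=\log x,\qquad H(D):=\exp\bigg(2k\sum_{p\mid D}\frac1p\bigg)\quad\text{for }D\in\Z\setminus\{0\}.$$
The letters $p,q$ denote primes, $\omega(n)$ is the number of distinct prime factors of $n$, and $\chi_4$ is the non-principal character modulo $4$. We let $\CD$ be the set of squarefree positive integers all of whose prime factors are $1\bmod 4$.

Apart from Mertens' theorem, the only analytic result that we quote for the upper bound is the following form of the fundamental lemma of the sieve; see \cite[Theorem 18.11]{Kou} or \cite[Chapter 6]{IK}.

\begin{lemma}\label{sieve}
Let $\kappa\geq1$, $y\geq2$ and $Y>0$. Let $P$ be a product of distinct primes from $(2\kappa,y]$, and let $g$ be multiplicative with $0\leq g(p)\leq\kappa/p$ for $p\mid P$. Suppose that, for each $d\mid P$, a finite sequence $\CA$ of integers has $g(d)Y+e_d$ terms divisible by $d$. Then the number of terms of $\CA$ coprime to $P$ is
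$$\ll_\kappa Y\prod_{p\mid P}(1-g(p))+\sum_{d\mid P,\ d\leq y^2}|e_d|.$$
\end{lemma}

The sieve will produce a factor $H$ evaluated at a polynomial. The next lemma shows that such a factor is bounded on average.

\begin{lemma}\label{average}
Let $F(\bv)$ be a non-zero polynomial with integer coefficients in the real and imaginary parts of $\bv=(v_1,\dots,v_h)\in\Z[i]^h$. Then
$$\sum_{\substack{1\leq|v_1|^2,\dots,|v_h|^2\leq x\\ F(\bv)\neq0}}\frac{H(F(\bv))}{|v_1\cdots v_h|^2}\ll_{F,h} L^h.$$
\end{lemma}

\begin{proof}
Constants in this proof may depend on $F$ and $h$. Put
$$T=T(\bv):=2+\sum_{p\leq L,\ p\mid F(\bv)}p^{-1/2}.$$
For $\bv$ in the sum we have $0<|F(\bv)|\leq x^{O(1)}$, so $F(\bv)$ has $O(L)$ prime factors. Each of them satisfies $p\leq T^2$, or $T^2<p\leq L$, or $p>L$. Thus, by Mertens' theorem,
$$\sum_{p\mid F(\bv)}\frac1p\leq\sum_{p\leq T^2}\frac1p+\frac1T\sum_{p\leq L,\ p\mid F(\bv)}p^{-1/2}+O(1)\leq\log\log T+O(1),$$
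and therefore
\begin{equation}\label{one_prime}
H(F(\bv))\ll(\log T)^{2k}\ll T.
\end{equation}

Split the sum into cells $2^{a_j}\leq|v_j|<2^{a_j+1}$, with integers $0\leq a_j\leq L$. A cell lies in the box $\CB$ of those $\bv$ with $|\Re v_j|,|\Im v_j|\leq2^{a_j+1}$ for all $j$, and on the cell $|v_1\cdots v_h|^2\gg\#\CB$. By \eqref{one_prime}, the cell contributes at most a constant times the mean of $T$ over $\CB$.

The $2h$ coordinates of a uniformly random point of $\CB$ are independent, and each lies in a given class modulo $p$ with probability at most
$$\delta_p:=\frac1p+\sum_{j=1}^h2^{-a_j}.$$
Hence a non-zero polynomial over $\F_p$ of degree $e$ vanishes at this point with probability at most $e\delta_p$. This is the Schwartz-Zippel argument \cite{Schwartz}, an induction on the number of variables. If the degree in the last variable is $e'$, then the leading coefficient vanishes with probability at most $(e-e')\delta_p$, and otherwise the last variable must lie in one of at most $e'$ classes.

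So $p\mid F(\bv)$ has probability $O(\delta_p)$. This is trivially true also for the finitely many $p$ that divide every coefficient of $F$. The mean of $T$ over $\CB$ is therefore
$$\ll1+\sum_{p\leq L}p^{-1/2}\delta_p\ll1+L\sum_{j=1}^h2^{-a_j}.$$
Summing over $0\leq a_1,\dots,a_h\leq L$ gives $O(L^h)$.
\end{proof}

For the lower bounds we use a case of Wirsing's theorem \cite[Theorem 14.3]{Kou}: for each fixed $\lambda>0$ there is $c_\lambda>0$ such that
\begin{equation}\label{wirsing}
\sum_{d\leq y,\ d\in\CD}\frac{\lambda^{\omega(d)}}{d}\sim c_\lambda(\log y)^{\lambda/2}\qquad\text{as }y\to\infty.
\end{equation}

Two more classical estimates are needed for part (c) only. The standard upper bound for sums of multiplicative functions \cite[Theorem 14.2]{Kou} gives, for fixed real $t>0$,
\begin{equation}\label{r0_moments}
\sum_{n\leq x}r_0^t(n)\ll_t x\exp\bigg(\sum_{p\leq x}\frac{r_0^t(p)-1}{p}\bigg)\ll_t xL^{2^{t-1}-1}.
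\end{equation}
Next, let $\CQ$ be the set of primes in $(\sqrt x/4,\sqrt x/2]$, and let $Q:=\#\CQ\asymp\sqrt x/L$. By the Bombieri-Vinogradov theorem \cite[Chapter 17]{IK}, for every fixed $A>0$,
\begin{equation}\label{BV}
\sum_{d\leq x^{1/5}}E(d)\ll_A\frac{\sqrt x}{L^A},\quad\text{where }E(d):=\max_{\gcd(a,d)=1}\bigg|\#\{p\in\CQ:p\equiv a\bmod d\}-\frac{Q}{\varphi(d)}\bigg|.
\end{equation}

\section{Parametrizing and Sieving the Representations}\label{sec_count}

Call $z\in\Z[i]$ a \emph{prime point} if $|\Re z|$ and $|\Im z|$ are both prime. Write $z\simeq z'$ if $z'$ is a unit times $z$ or $\overline z$. This equivalence relation preserves prime points, and each class has at most one member with $0<\Re z<\Im z$. In this language, $\CS_k$ counts the tuples $(z_1,\dots,z_k)$ of distinct prime points with
\begin{equation}\label{tuples}
|z_1|^2=\cdots=|z_k|^2\leq x,\qquad 0<\Re z_j<\Im z_j\quad\text{for all }j.
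\end{equation}
In particular, the entries of such a tuple are pairwise inequivalent.

Let $\CE:=\{\eps\in\{\pm1\}^k:\eps_1=1\}$. Under coordinatewise multiplication this is a group of order $K$, with identity $\one$. We put $v^{[1]}:=v$ and $v^{[-1]}:=\overline v$.

\begin{lemma}\label{factor}
If $z_1,\dots,z_k\in\Z[i]$ have the same norm $n\geq1$, then there are $v_\eps\in\Z[i]$, for $\eps\in\CE$, such that
$$z_j\simeq\prod_{\eps\in\CE}v_\eps^{[\eps_j]}\quad\text{for all }j,\qquad\text{and}\qquad|v_{\one}|^2\geq n^{1/K}.$$
\end{lemma}

\begin{proof}
We first show, by induction on $n$, that $z_j=u_j\prod_\eps v_\eps^{[\eps_j]}$ for some $v_\eps$ and some units $u_j$. For $n=1$, take every $v_\eps=1$. For $n>1$, let $\varpi$ be a Gaussian prime dividing $z_1$. It divides $n=z_j\overline{z_j}$, so there is $\eps\in\CE$ with $\varpi^{[\eps_j]}\mid z_j$ for all $j$. Apply the induction hypothesis to the numbers $z_j/\varpi^{[\eps_j]}$, and then multiply this $v_\eps$ by $\varpi$.

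As $\prod_\eps|v_\eps|^2=n$, some $\eta\in\CE$ has $|v_\eta|^2\geq n^{1/K}$. The relabelled family $v'_\eps:=v_{\eps\eta}$ is as required, because $v'_{\one}=v_\eta$ and
\[\prod_\eps(v'_\eps)^{[\eps_j]}=\prod_\eps v_\eps^{[\eps_j\eta_j]}=(z_j/u_j)^{[\eta_j]}\simeq z_j.\qedhere\]
\end{proof}

We will sieve the factor $w=v_{\one}$. For Gaussian integers $\alpha_1,\dots,\alpha_k$ of a common norm $N\geq1$, define
$$\Delta(\ba):=N\prod_{j<\ell}\Re(\alpha_j\overline{\alpha_\ell})\Im(\alpha_j\overline{\alpha_\ell}).$$
If $\Delta(\ba)=0$, then some quotient $\alpha_j/\alpha_\ell=\alpha_j\overline{\alpha_\ell}/N$ with $j<\ell$ is real or purely imaginary. It has modulus one, so it is a unit.

\begin{lemma}\label{count}
Let $X\geq 2^{20}$. Uniformly for $\ba$ with $\Delta=\Delta(\ba)\neq0$, we have
$$\#\{w\in\Z[i]:|w|^2\leq X,\ \text{every }\alpha_jw\text{ is a prime point}\}\ll H(\Delta)\frac{X}{(\log X)^{2k}}.$$
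\end{lemma}

\begin{proof}
Let $y:=X^{1/20}$, and let $P$ be the product of the primes $4k<p\leq y$ with $p\nmid\Delta$. The numbers $\Re(\alpha_jw)$ and $\Im(\alpha_jw)$ are $2k$ non-zero integral linear forms in the coordinates of $w$. Let $\CA$ be the sequence of values of their product for $|w|^2\leq X$.

Up to sign, the determinant of any two of the forms is $N$, or $\Re(\alpha_j\overline{\alpha_\ell})$, or $\Im(\alpha_j\overline{\alpha_\ell})$ with $j<\ell$, so it divides $\Delta$. Thus, for $p\mid P$, the forms vanish on $2k$ distinct lines through the origin of $\F_p^2$. The union of these lines has density
$$g(p)=\frac{2k(p-1)+1}{p^2}=\frac{2k}{p}-\frac{2k-1}{p^2}.$$
Each of the $d^2$ classes of $\Z[i]$ modulo $d$ has $\pi X/d^2+O(\sqrt X)$ points in the disc $|w|^2\leq X$. By the Chinese Remainder Theorem, Lemma \ref{sieve} applies with $\kappa=2k$, $Y=\pi X$ and $e_d\ll d^2\sqrt X$. By Mertens' theorem, the number of terms of $\CA$ coprime to $P$ is then
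$$\ll X\exp\bigg(-2k\sum_{p\mid P}\frac1p\bigg)+y^6\sqrt X\ll H(\Delta)\frac{X}{(\log X)^{2k}}.$$
For any other $w$ that we have to count, one of the forms has absolute value at most $y$. Such $w$ lie on $O(y)$ lines, so there are $O(y\sqrt X)$ of them, which is acceptable.
\end{proof}

\section{Upper Bound}\label{sec_upper}

We now prove Theorem \ref{main}(a). Apply Lemma \ref{factor} to a tuple counted by $\CS_k$, of norm $n\leq x$, and put
\begin{equation}\label{alpha}
w:=v_{\one},\qquad\bv:=(v_\eps)_{\eps\neq\one},\qquad\alpha_j:=\prod_{\eps\neq\one}v_\eps^{[\eps_j]},\qquad N:=\prod_{\eps\neq\one}|v_\eps|^2.
\end{equation}
Then $z_j\simeq\alpha_jw$. So each $\alpha_jw$ is a prime point, and by \eqref{tuples} the pair $(w,\bv)$ determines the tuple. The $z_j$ are pairwise inequivalent, so $\Delta(\ba)\neq0$. Moreover $|w|^2\leq x/N$, and $N\leq n^{1-1/K}\leq x^{1-1/K}$.

For each such $\bv$ we count the possible $w$ by Lemma \ref{count}, with $X=x/N\geq x^{1/K}$. This gives
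$$\CS_k\ll\frac{x}{L^{2k}}\sum_{\substack{\bv:\ 1\leq N\leq x\\ \Delta(\ba)\neq0}}\frac{H(\Delta(\ba))}{N}.$$
By \eqref{alpha}, $\Delta(\ba)$ is a polynomial with integer coefficients in the real and imaginary parts of the $K-1$ entries of $\bv$. It depends only on $k$, and it is non-zero if the sum has any term. Lemma \ref{average} bounds the sum by $O(L^{K-1})$, and so $\CS_k\ll xL^{K-1-2k}$. \qed

\section{Conditional Lower Bound}\label{sec_lower}

In this section we prove Theorem \ref{main}(b). Let $N=2d$, with $d\in\CD$ and $x^{1/3}\leq N\leq x^{3/8}$. There are $r_0(N)=2^{\omega(d)}$ Gaussian integers of norm $N$ with argument in $[-\pi/8,3\pi/8)$, and each has odd and coprime coordinates. Let $W:=\prod_{p\leq2k+2}p$. We sort these integers into $4W^2$ classes, according to their residue modulo $W$ and to the interval
$$[\theta,\theta+\pi/8),\qquad\theta\in\{-\pi/8,\ 0,\ \pi/8,\ \pi/4\},$$
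that contains their argument. Call $\ba$ \emph{good} if it consists of $k$ distinct members of one class. A class of size $b$ gives at least $\binom bk\geq(b/k)^k-1$ good tuples. By the pigeonhole principle, there are at least $c\,2^{k\omega(d)}-1$ good tuples of norm $N$, where $c:=(4kW^2)^{-k}$.

A good tuple has the following three properties.

\emph{Its cone has angle at least $\pi/8$.} If $\pi/4-\theta<\arg w<3\pi/8-\theta$, then $0<\arg w<\pi/2$ and $\pi/4<\arg(\alpha_jw)<\pi/2$ for every $j$.

\emph{It is admissible.} The number $G(0,1)$ is odd. Since $\gcd(m_j,n_j)=1$, no factor of $G(t,1)$ vanishes identically modulo a prime. So for $p>2k+2$ there are at most $2k+2<p$ roots. For odd $p\leq2k+2$ the $\alpha_j$ are congruent modulo $p$, so there are at most $3+\chi_4(p)<p$ roots.

\emph{It has $\mathfrak S(\ba)\gg1$.} By admissibility, each factor with $p\leq2k+2$ is at least $p^{-2}$. For larger $p$, the zeros of $G$ lie on at most $2k+1+\chi_4(p)$ lines, so the factor is at least
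$$\bigg(1-\frac{2k+1+\chi_4(p)}{p}\bigg)\bigg(1-\frac1p\bigg)^{-2k-1}=\exp\bigg(-\frac{\chi_4(p)}{p}+O\Big(\frac1{p^2}\Big)\bigg).$$
The claim follows because $\sum_p\chi_4(p)/p$ converges.

Conjecture \ref{conj} therefore supplies $\gg x/(NL^{2k+1})$ values of $w$ for each good $\ba$. As $x/N\geq x^{5/8}$, this remains true after we discard the $O(\sqrt x)$ values with $|w|^2\leq\sqrt x$. Each remaining pair $(\ba,w)$ gives a tuple $(\alpha_1w,\dots,\alpha_kw)$ counted by $\CS_k$. A tuple arises at most twice, since $w$ lies in the first quadrant and $|w|^2$ is the only prime factor of the common norm that exceeds $\sqrt x$. Hence
$$\CS_k\gg\frac{x}{L^{2k+1}}\sum_{\substack{d\in\CD\\ x^{1/3}\leq2d\leq x^{3/8}}}\frac{c\,2^{k\omega(d)}-1}{d}\gg xL^{K-2k-1},$$
by \eqref{wirsing} with $\lambda=2^k$ and $\lambda=1$. This proves (b), and with it all of Sabuncu's theorem. \qed

\section{Unconditional Lower Bound}\label{sec_uncond}

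Finally, we prove Theorem \ref{main}(c), so let $k\geq3$. Following Gou \cite{Gou}, we first show that
\begin{equation}\label{mixed}
M:=\sum_{n\leq x}R_2(n)r_0^{k-1}(n)\gg xL^{K-3}.
\end{equation}
If $r_0(n)>0$ and $n$ has $b$ distinct prime factors that are $1\bmod4$, then $r_0(n)\geq2^b$, and so
$$r_0^{k-1}(n)\geq K^b=\sum_{d\mid n,\ d\in\CD}(K-1)^{\omega(d)}.$$
From now on $d$ runs over the members of $\CD$ with $1<d\leq x^{1/5}$. For $q\in\CQ$, the condition $d\mid p^2+q^2$ holds for $p$ in $2^{\omega(d)}$ reduced classes modulo $d$, none of which contains $q$. Thus
$$2\sum_{n\leq x,\ d\mid n}R_2(n)\geq2^{\omega(d)}Q\bigg(\frac Qd-E(d)\bigg).$$
With $\lambda:=2K-2$, we deduce that
$$2M\geq Q^2\sum_d\frac{\lambda^{\omega(d)}}{d}-Q\sum_d\lambda^{\omega(d)}E(d).$$
The first term is $\asymp Q^2L^{K-1}\asymp xL^{K-3}$ by \eqref{wirsing}. For the second, Cauchy-Schwarz and the trivial bound $E(d)\ll\sqrt x/d$ give
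$$\sum_d\lambda^{\omega(d)}E(d)\ll\bigg(\sqrt x\sum_d\frac{\lambda^{2\omega(d)}}{d}\bigg)^{1/2}\bigg(\sum_dE(d)\bigg)^{1/2}\ll Q,$$
by \eqref{wirsing} and \eqref{BV} with $A=\lambda^2/2+2$. This proves \eqref{mixed}.

To reach $k=3$, we add one step: the integers with $R_2(n)<k$ are negligible in $M$. Let $t:=k-9/10$ and $\beta:=(k-1)/t<1$. By \eqref{first_moment}, only $O(x/L^2)$ integers $n\leq x$ have $R_2(n)>0$. So H\"older's inequality and \eqref{r0_moments} give
$$\sum_{\substack{n\leq x\\ R_2(n)<k}}R_2(n)r_0^{k-1}(n)\ll\bigg(\frac{x}{L^2}\bigg)^{1-\beta}\bigg(\sum_{n\leq x}r_0^t(n)\bigg)^{\beta}\ll xL^{\beta(2^{t-1}+1)-2}.$$
This is $o(xL^{K-3})$, because $\beta(2^{t-1}+1)<K-1$. Indeed, $2^{1/10}<1.075$, so for $k=3$ the left side is less than $\frac{20}{21}\cdot3.15=3$. For $k\geq4$ we have $K\geq8$, and it is less than $0.54K+1<K-1$.

When $R_2(n)\geq k$ we have $R_2^k(n)\leq k^k\binom{R_2(n)}{k}$. Applying H\"older's inequality and \eqref{r0_moments} once more, we conclude that
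$$xL^{K-3}\ll\sum_{\substack{n\leq x\\ R_2(n)\geq k}}R_2(n)r_0^{k-1}(n)\ll\CS_k^{1/k}\big(xL^{K-1}\big)^{1-1/k}.$$
Hence $\CS_k\gg xL^{K-2k-1}$, and Theorem \ref{main} is proved. \qed

\end{document}
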